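\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{examples}[definition]{\bf Examples}
\newtheorem{problems}[definition]{\bf Problems}

\newcommand{\NA}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Recognizing Cubes and Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The copies of the Hilbert cube form a $\Pi^0_4$--complete set in the hyperspace of compacta. So do the copies of the $n$--cube, or of any compact connected $n$--manifold with nonempty boundary, when $n\ge3$. For every other compact connected manifold of positive dimension the set is $\Pi^0_3$--complete. The jump inversion conjecture of Harrison-Trainor and Haydar is proved, at all finite levels, for compacta without isolated points, and is refuted in general. Together these results determine the topological Scott complexity of every such manifold.
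\end{abstract}

\maketitle

\section{Introduction}

For a compact metrizable space $X$, let $H(X)$ be the set of homeomorphic copies of $X$ in $K(Q)$, the hyperspace of nonempty compact subsets of the Hilbert cube $Q=[0,1]^{\NA}$. For a family $\CC$ of spaces put $H(\CC)=\bigcup_{X\in\CC}H(X)$. A {\it presentation} of $X$ is a metric on $\NA$ whose completion is homeomorphic to $X$. The presentations of $X$ form a subset $P(X)$ of the Polish space of all metrics on $\NA$. The Borel classes of $H(X)$ and $P(X)$ count the quantifiers in the best possible characterization of $X$, and the Wadge degree of $P(X)$ is called the {\it topological Scott complexity} of $X$ \cite{HH}.

Our aims are to compute both classes when $X$ is a manifold, and to find how the two are related in general. Below, a {\it manifold} is a compact connected topological manifold of dimension $n\ge1$. It is {\it closed} if its boundary is empty. A {\it $Q$--manifold} is a compact metrizable space locally homeomorphic to $Q$. We write $\Sigma_\xi$ and $\Pi_\xi$ for the (boldface) Borel classes, and $D_2(\Sigma_3)$ for the class of differences of two $\Sigma_3$ sets.

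The following examples summarize the earlier work.

\begin{examples} \
\begin{itemize}
\item[(A)] If $G$ is a finite connected graph, then $H(G)$ is $\Pi_3$--complete (Camerlo, Darji and Marcone \cite{CDM}).
\item[(B)] A family of graphs can be harder to recognize than any of its members. Espinoza, Gartside and Mamatelashvili \cite{EGM} show that the graphs which are $n$--arc connected but not $(n+1)$--arc connected form a $D_2(\Sigma_3)$--complete set, for $2\le n\le5$.
\item[(C)] If $X$ is the arc or the circle, then $P(X)$ is $\Pi_4$--complete (Harrison-Trainor and Haydar \cite{HH}).
\item[(D)] If $X$ is a closed surface, then $P(X)$ has finite Borel rank (Harrison-Trainor and Melnikov \cite{HM}). Gamard, Hoyrup and Terrassin have since computed the complexity of $H(S^2)$. We know their work only from the report in \cite[\S1]{HH}, and claim no priority for surfaces.
\item[(E)] The compact ANRs in $\mathbb{R}^n$, for $n\ge3$, form a $\Pi_4$--complete set (Dobrowolski and Rubin \cite{DR}).
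\end{itemize}
\end{examples}

Comparing (A) with (C), Harrison-Trainor and Haydar \cite[\S1]{HH} conjecture that every uncountable compact metrizable $X$ has the following two {\it jump inversion} properties. Here $A'$ is the Turing jump of the oracle $A$.
\begin{itemize}
\item[(J1)] If $X$ has an $A'$--computable presentation with $A'$--computable finite $\varepsilon$--nets, then $X$ has an $A$--computable presentation.
\item[(J2)] If $H(X)$ is $\Pi_\xi$--complete, then $P(X)$ is $\Pi_{\xi+1}$--complete.
\end{itemize}
So we have three problems.

\begin{problems} \
\begin{itemize}
\item[(1)] Find the complexity of $H(M)$ and $P(M)$ for every manifold and $Q$--manifold $M$.
\item[(2)] Decide the jump inversion conjecture.
\item[(3)] Find the complexity of being a manifold.
\end{itemize}
\end{problems}

The answer to Problem~(1) depends only on the dimension and on the presence of a boundary.

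\begin{theorem}\label{main1} \
\begin{itemize}
\item[1)] If $M$ is a $Q$--manifold, or a manifold of dimension at least $3$ with nonempty boundary, then $H(M)$ is $\Pi_4$--complete and $P(M)$ is $\Pi_5$--complete.
\item[2)] If $M$ is any other manifold, then $H(M)$ is $\Pi_3$--complete and $P(M)$ is $\Pi_4$--complete.
\end{itemize}
\end{theorem}

Thus the cube $[0,1]^3$ is strictly harder to recognize than the square, and than a sphere of any dimension. The assertions about $P(M)$ follow from those about $H(M)$ by our solution of Problem~(2), which is given in Section~\ref{pres}.

\begin{theorem}\label{main2}
Let $X$ be a compact metrizable space without isolated points.
\begin{itemize}
\item[1)] $X$ satisfies {\rm(J1)}.
\item[2)] If $H(X)$ is $\Pi_\xi$--complete, then $P(X)$ is $\Pi_{1+\xi}$--complete. So {\rm(J2)} holds for finite $\xi$, while for infinite $\xi$ the level does not rise.
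\end{itemize}
If isolated points are allowed, then {\rm(J1)} and {\rm(J2)} each fail for some uncountable compactum, the latter with $\xi=4$.
\end{theorem}

For Problem~(3) we obtain the following.

\begin{theorem}\label{main3}
Let $\CC$ be a nonempty family of $n$--manifolds, where $n$ is fixed.
\begin{itemize}
\item[1)] If all members of $\CC$ are closed, then $H(\CC)$ is $\Pi_3$--complete.
\item[2)] If $n\ge3$ and some member is not closed, then $H(\CC)$ is $\Pi_4$--complete.
\end{itemize}
The set of closed manifolds of all dimensions is $D_2(\Sigma_3)$--complete.
\end{theorem}

Our starting point is the construction behind Example~(B). In \cite{EGM} each row of a $0$--$1$ matrix controls a rung, which reaches the opposite side of a graph exactly when the row has no zero. Finitely many completed rungs leave a graph, and infinitely many do not. Each rung changes the homeomorphism type, which is why the method applies there to infinite families. We replace the rung by a fold in the boundary of a manifold. A fold does {\it not} change the homeomorphism type. Hence the construction applies to a single space, and can be run in infinitely many places at once, gaining a quantifier. This is done in Section~\ref{hyper}. The matching upper bounds come from controlled topology, and are proved in Section~\ref{char}.

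\section{Characterizations}\label{char}

In this section we prove the upper bounds for $H(M)$ and $H(\CC)$. We first reduce them to the task of certifying that a map is close to a homeomorphism. We then find certificates for closed manifolds, and finally for the remaining spaces. All maps are continuous, and distances between maps are uniform distances.

\subsection{Certificates}

Let $M$ be a manifold or $Q$--manifold with a metric $d$. Fix a countable family of {\it test maps} $g:U_g\to M$, with $U_g$ open in $Q$, such that for each $X\in K(Q)$ the restrictions of the test maps defined on $X$ are dense in $C(X,M)$. Since $M$ is an ANR, it suffices to take a countable dense subset of $C(\overline U,M)$ for each finite union $U$ of basic open sets. For $X\subseteq U_g$ let $\rho(g,X)$ be the distance from $g|X$ to the set of homeomorphisms of $X$ onto $M$. It is infinite if there are none.

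\begin{definition}
Let $\CC$ be a family containing $M$. {\it Certificates for $M$ within $\CC$} are sets $A(g,m)\subseteq\{X:X\subseteq U_g\}$, indexed by test maps $g$ and integers $m\ge1$, such that:
\begin{itemize}
\item[(a)] if $X\in A(g,m)\cap H(\CC)$, then $\rho(g,X)<2^{-m}$;
\item[(b)] for each $m$ there is $\delta>0$ such that $\rho(g,X)<\delta$ implies $X\in A(g,m)$.
\end{itemize}
\end{definition}

Note that (a) asks nothing of spaces outside $H(\CC)$. The next lemma is a topological analogue of the passage from definable orbits to Scott sentences (see \cite{Mon}). Its proof is the familiar inductive convergence argument.

\begin{lemma}\label{cert}
Let $\CC$ be a countable family, each member of which has $\Sigma_\xi$ certificates within $\CC$. Then $H(\CC)$ is $\Pi_{\xi+1}$.
\end{lemma}

\begin{proof}
Fix $M\in\CC$ and let $S_M=\bigcup_gA(g,1)$. We claim that $X\in H(M)$ if and only if $X\in S_M$ and the following holds. Whenever $X\in A(g,m)$, there are $g'$ and $m'>m$ such that $X\in A(g',m')$ and
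\begin{itemize}
\item[(i)] $d(g,g')<2^{-m}$ on $X$,
\item[(ii)] every point of $M$ is at distance less than $1/m$ from $g'(X)$,
\item[(iii)] $d(g'(x),g'(y))>2^{2-m'}$ for all $x,y\in X$ with $d(x,y)\ge1/m$.
\end{itemize}

Let $X\in H(M)$. Then $X\in S_M$ by (b). If $X\in A(g,m)$, then (a) gives a homeomorphism $h:X\to M$ with $d(g,h)<2^{-m}$. For large $m'$ the map $h$ satisfies (i)--(iii). By (b), any test map close enough to $h$ serves as $g'$.

Conversely, the condition yields a sequence $(g_j,m_j)$ in which each term is related to its predecessor by (i)--(iii). The $g_j$ converge on $X$ to a map $h$ with $d(h,g_j)\le2^{1-m_j}$. This map is onto by (ii) and injective by (iii). The claim follows.

Conditions (i)--(iii) are open in $X$, so $H(M)$ is $\Pi_{\xi+1}$. By (a), a member of $H(\CC)$ lies in $S_M$ only if it is homeomorphic to $M$. Hence
\[H(\CC)=\bigcup_{M\in\CC}S_M\ \cap\ \bigcap_{M\in\CC}\big((K(Q)\setminus S_M)\cup H(M)\big),\]
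which is $\Pi_{\xi+1}$.
\end{proof}

Up to homeomorphism there are only countably many compact manifolds \cite{CK}, so countability will be no restriction. All our certificates are built from the following sets. For $\eta>0$ let $D(g,\eta)$ consist of those $X\subseteq U_g$ which lie in the closure, in $K(Q)$, of
\[\{u(M)\ :\ u:M\to U_g,\ d(gu,\id)<\eta\}.\]

\begin{lemma}\label{D}
The set $D(g,\eta)$ is $\Sigma_2$, and contains every $X$ with $\rho(g,X)<\eta$. If $X\in D(g,\eta)$ is an ANR, then there is $u:M\to X$ with $d(gu,\id)<2\eta$. If $M$ and $X$ are manifolds, then $u$ can be chosen onto.
\end{lemma}

\begin{proof}
The set is the intersection of an open set and a closed set. If $\rho(g,X)<\eta$, take for $u$ the inverse of a homeomorphism near $g$.

Now let $u_j(M)\to X$ with $d(gu_j,\id)<\eta$, and let $r$ retract a neighborhood of $X$ onto $X$. For large $j$ the map $u=ru_j$ satisfies $d(gu,\id)<3\eta/2$.

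Suppose that $M$ and $X$ are manifolds. Cover $X$ by finitely many closed cells $L_i$ with nonempty interior such that each $g(L_i)$ has diameter less than $\eta/2$. For large $j$ the image of $u$ meets all these interiors, so there are disjoint closed balls $B_i$ in $M$ with $u(B_i)\subseteq L_i$. By precomposing with a radial map of $B_i$, make $u$ constant on a smaller concentric ball. On that ball redefine $u$ as a function of the radius which traces a path onto $L_i$. The new map is onto, and $gu$ has changed by less than $\eta/2$.
\end{proof}

\subsection{Closed Manifolds}

A map $k:N\to M$ is a {\it $\delta$--equivalence} if there are $v:M\to N$ and homotopies $kv\simeq\id$ and $vk\simeq\id$ such that the tracks of the first, and the $k$--images of the tracks of the second, have diameter less than $\delta$. We use the $\alpha$--approximation theorem in the following form.

\begin{theorem}\label{alpha}
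Let $M$ be a closed $n$--manifold (respectively, a $Q$--manifold), and let $\varepsilon>0$. There is $\delta>0$ such that every $\delta$--equivalence from a closed $n$--manifold (respectively, a $Q$--manifold) to $M$ is within $\varepsilon$ of a homeomorphism.
\end{theorem}

This is due to Chapman and Ferry \cite{CF} for $n\ge5$, to Ferry and Weinberger \cite{FW} for $n=4$, and to Ferry \cite{F77} for $Q$--manifolds. For $n=2,3$ it is due to Jakobsche \cite{J2,J3}, given the Poincar\'e conjecture, which Perelman proved (see \cite{MT}). For $n=1$ it is elementary.

Ferry \cite{F79} discovered that, between manifolds of the same dimension, a one--sided inverse is enough. We include a proof, as we need this in all dimensions.

\begin{proposition}\label{dom}
Let $M$ be a closed $n$--manifold and $\varepsilon>0$. There is $\delta>0$ with the following property. If $N$ is a closed $n$--manifold, and $v:M\to N$ and $k:N\to M$ satisfy $d(kv,\id)<\delta$, then $k$ is within $\varepsilon$ of a homeomorphism.
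\end{proposition}

\begin{proof}
Take a sequence of such triples $(N,v,k)$ with $kv\to\id$. We omit the index, and all assertions are about sufficiently late terms. The map $kv$ is homotopic to the identity with small tracks. So $v$ has degree one mod $2$, and is onto.

Fix $x\in M$ and a neighborhood $U$ of $x$. In $U$ take concentric open coordinate balls $B_1,B_2,\dots,B_L$ about $x$, of increasing radii, where $L$ is large in terms of $n$. Put $W_i=k^{-1}(B_i)$. Then
\[v^{-1}(W_i)\subseteq B_{i+1}\qquad\text{and}\qquad W_i\subseteq v(B_{i+1})\subseteq W_{i+2}.\]
Let $C_{i+2}$ be the component of $W_{i+2}$ containing $v(B_{i+1})$. For $i\ge3$ the composition
\begin{equation}\label{fac}
v^{-1}(C_i)\xrightarrow{\ v\ }C_i\hookrightarrow C_{i+2}
\end{equation}
factors through the ball $B_{i+1}$.

The first map in (\ref{fac}) is proper and has degree one mod $2$, so it is onto in mod $2$ homology. Therefore every loop in $C_i$ is null--homologous mod $2$ in $N$, and $C_i$ is orientable. Now $v^{-1}(C_i)\to C_i\to B_i$ are proper maps of oriented manifolds, the first manifold being oriented as a subset of $B_{i+1}$. Their composition has degree one, as we see by computing at $x$, because $k^{-1}(x)\subseteq C_i$. So $v$ has degree $\pm1$ over $C_i$.

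By Poincar\'e duality and the formula $v_*(v^*c\cap[v^{-1}(C_i)])=\pm c\cap[C_i]$, for compactly supported classes $c$, the first map in (\ref{fac}) is onto in homology with any local coefficients. Hence
\[H_q(C_i;\mathcal L)\to H_q(C_{i+2};\mathcal L)\]
is zero for all $q>0$ and all local systems $\mathcal L$ on $C_{i+2}$.

Let a loop in $C_i$ represent $\gamma\in\pi=\pi_1(C_{i+2})$, and take $\mathcal L=\ZZ[\pi/\langle\gamma\rangle]$. Then $H_1(C_{i+2};\mathcal L)$ is the first homology of the cover with group $\langle\gamma\rangle$, and so equals $\langle\gamma\rangle$. It is generated by a closed lift of our loop, which lies over $C_i$. Thus $\gamma=1$. So $C_i\hookrightarrow C_{i+2}$ is trivial on $\pi_1$ and on reduced integral homology.

It follows that for each $q$ there is $\ell$ such that $C_i\hookrightarrow C_{i+2\ell}$ factors through a $q$--connected space. For $q=1$, attach $2$--cells to $C_i$. For the inductive step, compose two such inclusions with one further inclusion between them. The result factors through a map $E\to E'$ of $q$--connected spaces which is zero on $H_{q+1}$, and so on $\pi_{q+1}$. This map extends over a $(q+1)$--connected space obtained by attaching $(q+2)$--cells to $E$.

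Consequently every sphere of dimension at most $n$ in $k^{-1}(B_1)$ contracts in $k^{-1}(U)$. Since $M$ is compact, the usual induction over skeleta (as in \cite{Lac}) now lifts maps from polyhedra of dimension at most $n+1$ through $k$. The lift extends any given lift on a subpolyhedron, and its error tends to zero along our sequence. Since $N$ is dominated, with arbitrarily small tracks, by $n$--dimensional polyhedra, we may apply this to the small homotopy $kvk\simeq k$, whose ends lift to $vk$ and $\id$. So $k$ is a $\delta$--equivalence with $\delta\to0$, and Theorem~\ref{alpha} applies.
\end{proof}

\begin{corollary}\label{closed}
If $\CC$ is a family of closed $n$--manifolds, then $H(\CC)$ is $\Pi_3$.
\end{corollary}

\begin{proof}
By Lemma~\ref{D} and Proposition~\ref{dom}, the sets $A(g,m)=D(g,\eta_m)$ are $\Sigma_2$ certificates within $\CC$ when the $\eta_m$ are small enough. Apply Lemma~\ref{cert}.
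\end{proof}

\subsection{Manifolds with Boundary and $Q$--Manifolds}

Proposition~\ref{dom} survives in the presence of a boundary, provided that $v$ respects it.

\begin{proposition}\label{domb}
Let $M$ be an $n$--manifold, $n\ge2$, and let $\varepsilon>0$. There is $\delta>0$ with the following property. If $N$ is an $n$--manifold, and $v:M\to N$ and $k:N\to M$ satisfy $v(\partial M)=\partial N$ and $d(kv,\id)<\delta$, then $k$ is within $\varepsilon$ of a homeomorphism.
\end{proposition}

\begin{proof}
We may assume $\partial M\neq\emptyset$. Again take a sequence with $kv\to\id$. The words `small' and `close' refer to distances tending to zero along it.

The set $k(\partial N)$ is close to $\partial M$. After collapsing a thin collar we may assume that $k(\partial N)\subseteq\partial M$. Then $v$ and $k$ induce inverse bijections between the components of the two boundaries. Proposition~\ref{dom} gives a homeomorphism $\varphi:\partial N\to\partial M$ close to $k|\partial N$. As $M$ is an ANR, a small change makes $k|\partial N=\varphi$.

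The map $\varphi v|\partial M$ is homotopic to the identity with small tracks. So $v|\partial M$ is homotopic to $\varphi^{-1}$ by tracks with small $k$--images. Inserting this homotopy over a thin collar, we arrange that $v|\partial M=\varphi^{-1}$, while $kv$ stays close to the identity.

Let $M'$ be another copy of $M$. Form the closed manifolds $M\cup M'$ and $N\cup_\varphi M'$, and extend $k$ and $v$ by the identity of $M'$. By Proposition~\ref{dom} there is a homeomorphism $h$ close to $k\cup\id$. Let $C$ be $M'$ minus a fixed open collar. Edwards and Kirby \cite{EK} prove that an embedding of a neighborhood of a compact set in a closed manifold, if close enough to the inclusion, agrees on that set with a homeomorphism close to the identity. Applying this to $h|M'$, we may assume that $h$ is the identity on $C$.

Now $h$ restricts to a homeomorphism $N^+\to M^+$, where $+$ denotes the addition of the collar. The collar collapses $c_N:N^+\to N$ and $c_M:M^+\to M$ are limits of homeomorphisms, and $c_Mh$ is close to $kc_N$. If $a$ and $b$ are homeomorphisms near enough to $c_M$ and $c_N$, then $ahb^{-1}$ is close to $k$.
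\end{proof}

The boundary can be detected by means of surjections.

\begin{lemma}\label{bdry}
Let $M$ be an $n$--manifold and $\varepsilon>0$. There is $\eta>0$ with the following property. If $N$ is an $n$--manifold, $u:M\to N$ is onto, and $k:N\to M$ satisfies $d(ku,\id)<\eta$, then $k$ is within $\varepsilon$ of a map $k':(N,\partial N)\to(M,\partial M)$ of degree one mod $2$. In particular $k'(\partial N)=\partial M$.
\end{lemma}

\begin{proof}
Use mod $2$ coefficients. Let $c:M\to M$ be within $\varepsilon$ of the identity, collapse an open collar $O$ into $\partial M$, and be the identity outside a slightly larger collar, which it maps into itself.

If $\eta$ is small, then for each $p$ in the compact set $M\setminus O$ there are closed coordinate balls $B'\subseteq B$ in the interior of $M$ with three properties. The ball $B'$ contains the $\eta$--neighborhood of $p$. The distance from $B'$ to $\partial B$ exceeds $2\eta$. And $ku:(B,\partial B)\to(M,M\setminus\{p\})$ is homotopic to the inclusion.

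The continuum $C=u(B')$ misses $u(\partial B)$. It contains $k^{-1}(p)$, since $u$ is onto. So the isomorphism $H_n(B,\partial B)\to H_n(M,M\setminus\{p\})$ factors through
\[H_n(N,N\setminus C)\cong\check H^0(C,C\cap\partial N).\]
This group is therefore nonzero, and so $C$ misses $\partial N$. Hence $k(\partial N)\subseteq O$, and $k'=ck$ is a map of pairs. Moreover $H_n(N,N\setminus C)$ is generated by the fundamental class of $N$. Taking $p$ away from the collars, we see that $k'$ has degree one. Then $k'_*[\partial N]=[\partial M]$, which gives the last assertion.
\end{proof}

In dimension two nothing more is needed.

\begin{proposition}\label{surf}
If $M$ is a $2$--manifold with nonempty boundary, then $H(M)$ is $\Pi_3$.
\end{proposition}

\begin{proof}
Take a sequence of pairs of maps $u,k:M\to M$ with $u$ onto and $ku\to\id$. We show that the distance from $k$ to the homeomorphisms tends to zero. Then, by Lemma~\ref{D}, suitable sets $D(g,\eta_m)$ are certificates within $\{M\}$, and Lemma~\ref{cert} applies.

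By Lemma~\ref{bdry} we may assume that $k$ is a map of pairs of degree one mod $2$. So $k$ is onto on $H_1(M,\partial M;\ZZ_2)$, and hence bijective there. Since $ku\simeq\id$, it is also onto on the finitely generated free group $\pi_1(M)$, and hence bijective there too.

Fix $x\in M$. Take small concentric open discs $B_1,\dots,B_5$ about $x$, of increasing radii, or half--discs if $x\in\partial M$. Put $W_i=k^{-1}(B_i)$. For late terms $W_1\subseteq u(B_2)\subseteq W_3$, so any two points of $W_1$ are joined by a path in $W_3$. Also $Z=u(M\setminus B_4)$ is connected, misses $W_3$, and contains $M\setminus W_5$. In particular $Z$ meets $\partial M$.

{\it Every loop in $W_3$ contracts in $W_5$.} Push the loop off $\partial M$, and enclose it in a compact connected surface $F\subseteq W_3\setminus\partial M$. Each boundary circle of $F$ is null--homotopic in $M$, so bounds a disc. These discs miss $Z$, and so lie in $W_5$. One of them contains $F$, since otherwise their union with $F$ would be a closed surface.

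{\it If $x\in\partial M$, then any two points of $W_1\cap\partial M$ are joined in $W_5\cap\partial M$.} Join them by a properly embedded arc $A$ in $W_3$. Then $k_*[A]=0$ in $H_1(M,\partial M;\ZZ_2)$, so $[A]=0$, and $A$ separates $M$. Each side contains an arc of $\partial M$ joining the two points, and one side misses $Z$.

Now triangulate $M$ finely, and lift in turn its vertices, edges and triangles through $k$, lifting those of $\partial M$ into $\partial M$. This gives maps of pairs $v$ with $kv\to\id$. Such a $v$ is injective on $H_1(\partial M;\ZZ_2)$, hence bijective there, and so $v(\partial M)=\partial M$. Proposition~\ref{domb} finishes the proof.
\end{proof}

In higher dimensions we certify a map by the {\it absence} of a bad factorization.

\begin{proposition}\label{upper4}
If $\CC$ is a family of $n$--manifolds with $n\ge2$, or consists of one $Q$--manifold, then $H(\CC)$ is $\Pi_4$.
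\end{proposition}

\begin{proof}
We may take $\CC$ countable. Fix $M\in\CC$ and $m$. We will choose $\delta>0$ depending only on these. For each $N\in\CC$, and each $k$ in a fixed countable dense subset of $C(N,M)$, we will then choose $\eta_k>0$. Let $A(g,m)$ consist of those $X\subseteq U_g$ for which there are no such $N$ and $k$, and no test map $g'$ into $N$, with
\begin{itemize}
\item[(i)] $X\in D(g',\eta_k)$, this set being defined using $N$ in place of $M$,
\item[(ii)] $d(kg',g)\le\delta$ on $X$, and
\item[(iii)] $k$ at distance at least $2^{-m-1}$ from every homeomorphism $N\to M$.
\end{itemize}
This set is $\Pi_2$, and so $\Sigma_3$. By Lemma~\ref{cert} it suffices to verify (a) and (b).

For (a), let $X\in A(g,m)$, and let $h:X\to N$ be a homeomorphism with $N\in\CC$. Choose $k$ with $d(kh,g)<\min(\delta,2^{-m-1})$. Any $g'$ close enough to $h$ satisfies (i) and (ii). So (iii) fails, and $\rho(g,X)<2^{-m}$.

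For (b), let $h:X\to M$ be a homeomorphism with $d(h,g)<\delta$, and suppose that (i) and (ii) hold. We must refute (iii). Put $v=g'h^{-1}:M\to N$. Then $d(kv,\id)<2\delta$. Lemma~\ref{D} gives $u:N\to M$ with $d(vu,\id)<2\eta_k$.

In the case of manifolds, $u$ can be taken onto. Apply Lemma~\ref{bdry} with the roles of $M$ and $N$ exchanged. If $\eta_k$ is small enough in terms of $N$, $k$ and $\delta$, we obtain $v'$ with $v'(\partial M)=\partial N$ which is so close to $v$ that $d(kv',\id)<3\delta$. If $\delta$ is small enough in terms of $M$ and $m$, then Proposition~\ref{domb} refutes (iii).

In the case of a $Q$--manifold, take $\eta_k$ so small that $vu\simeq\id$ by tracks whose $k$--images have diameter less than $\delta$. Then
\[d(k,u)\le d(k,kvu)+d(kvu,u)<3\delta.\]
So $k\simeq u$ with small tracks. Since $kv$ is close to the identity, the tracks of the resulting homotopy $vk\simeq vu\simeq\id$ have small $k$--images. Thus $k$ is a $\delta'$--equivalence, where $\delta'$ depends only on $M$ and $\delta$, and tends to zero with $\delta$. For small $\delta$, Theorem~\ref{alpha} refutes (iii).
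\end{proof}

\section{Complexity of Characterizations}

We now show that these bounds are exact, and then pass to presentations. A set is {\it $\Gamma$--hard} if every $\Gamma$ subset of the Cantor set is its preimage under a continuous map. It is {\it $\Gamma$--complete} if it also belongs to $\Gamma$. As in \cite{EGM} we use the following subsets of $2^{\NA\times\NA}$:
\begin{align*}
P_3&=\{\alpha:\text{each row of $\alpha$ has only finitely many ones}\},\\
S_3^*&=\{\alpha:\text{all but finitely many rows of $\alpha$ contain a zero}\}.
\end{align*}
They are $\Pi_3$--complete and $\Sigma_3$--complete respectively \cite[\S23]{Kec}. It follows that $S_3^*\times P_3$ is $D_2(\Sigma_3)$--complete. The countable power of any $\Sigma_3$--complete set is $\Pi_4$--complete. We may build our reductions in any convenient compact metrizable space, since it embeds in $Q$.

\subsection{The Hyperspace}\label{hyper}

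The first reduction is of a standard kind.

\begin{lemma}\label{finger}
For each manifold $M$ there is a continuous $F:2^{\NA\times\NA}\to K(Q)$ such that $F(\alpha)$ is homeomorphic to $M$ if $\alpha\in P_3$, and is not locally connected otherwise.
\end{lemma}

\begin{proof}
In a chart take disjoint round balls $B_i$ shrinking to a point outside them all. Let $B_i$ have center $p_i$, and let $a_i$ be a vector whose length is a third of its radius. Take disjoint small closed balls $D_{ij}\subseteq B_i$ which converge to $p_i$ as $j\to\infty$, miss the segment $J_i=p_i+[0,1]a_i$, and satisfy $D_{ij}+[0,1]a_i\subseteq B_i$. Let $\tau_{ij}:M\to[0,1]$ be positive exactly on the interior of $D_{ij}$, and equal to $1$ at its center. Let $\psi_{ij}:M\to[0,1]^{n+1}$ be nonzero exactly on that interior, and injective there. Define
\[w_\alpha(x)=\Big(x+\sum_{i,j}\alpha(i,j)\tau_{ij}(x)a_i,\ \big(\alpha(i,j)\psi_{ij}(x)\big)_{i,j}\Big),\]
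where the first coordinate is $x$ outside the chart. This function is injective, though not always continuous. Put $F(\alpha)=w_\alpha(M)$.

The set $F(\alpha)$ is the union of a fixed compact set, which contains each $J_i\times\{0\}$, and the pieces $w_\alpha(D_{ij})$. Each piece depends on one entry of $\alpha$. For each $\varepsilon$, all but finitely many pieces lie within $\varepsilon$ of the fixed set, whatever the entries are. So $F(\alpha)$ is compact and $F$ is continuous.

If $\alpha\in P_3$, then $w_\alpha$ is continuous, and so an embedding. If row $i$ has infinitely many ones, then the images of the corresponding centers converge to $(p_i+a_i,0)$. A connected subset of $F(\alpha)$ joining one of them to this limit must meet $\partial D_{ij}\times\{0\}$, which is near $(p_i,0)$. So $F(\alpha)$ is not locally connected.
\end{proof}

Now we replace the rungs of \cite{EGM} by folds.

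\begin{proposition}\label{fold}
Let $M$ be a $Q$--manifold, or a manifold of dimension $n\ge3$ with nonempty boundary. There is a continuous $F:(2^{\NA\times\NA})^{\NA}\to K(Q)$ such that $F(\alpha)$ is homeomorphic to $M$ if $\alpha\in(S_3^*)^{\NA}$, and is not an ANR otherwise.
\end{proposition}

\begin{proof}
Suppose first that $M$ is a manifold. Use coordinates $(x,s,y,z)$ on a half--space, where $y\in\mathbb R^{n-3}$ and $z\ge0$. In the bottom face of the box
\[C=[-3,3]\times[0,5]\times[-2,2]^{n-3}\times[0,1]\]
take the U--shaped cell $E=E_0\times[-1,1]^{n-3}\times\{0\}$, where
\[E_0=\big([-2,2]\times[1,2]\big)\cup\big(\{x:1\le|x|\le2\}\times[1,4]\big).\]
To {\it fold} $C$ is to identify each point of $E$ with its image under $x\mapsto-x$.

The folded box consists of the two halves $C\cap\{x\ge0\}$ and $C\cap\{x\le0\}$, glued along
\[(C\cap\{x=0\})\cup(E\cap\{x\ge0\}).\]
This set is the union of two PL $(n-1)$--balls meeting in an $(n-2)$--ball in the boundary of each. So it is a PL $(n-1)$--ball, and the folded box is a PL $n$--ball \cite[Chapter~3]{RS}. The faces of $C$ other than the bottom form a PL $(n-1)$--ball $\Gamma$, which lies in the boundary of both $C$ and the folded box. Hence the identity of $\Gamma$ extends to a homeomorphism of $C$ onto the folded box.

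In a boundary chart of $M$ take disjoint similar copies $B_i$ of $C$, standing on $\{z=0\}$ and shrinking to a point outside them all. In $B_i$ take disjoint boxes $C_{ij}$, obtained by shrinking only the $x$--interval. Let these intervals converge, as $j\to\infty$, to the midpoint of the $x$--interval of $B_i$, and not contain it. Identify each $C_{ij}$ affinely with $C$, and let $E_{ij}$ correspond to $E$.

Folding all the $C_{ij}$ gives a closed equivalence relation on $M$, because their widths tend to zero. So there is a map $q:M\to Q$ whose fibers are its classes. Let $\theta_{ij}:M\to[0,1]$ vanish outside $C_{ij}$ and equal $\max(x,0)/2$ on $E_{ij}$. For $\alpha=(\alpha_i)_i$ put
\[t_{ij}=\sum_{l\ge1}2^{-l}(1-\alpha_i(j,l)),\qquad w_\alpha=\big(q,(t_{ij}\theta_{ij})_{i,j}\big),\qquad F(\alpha)=w_\alpha(M).\]
Since $w_\alpha(p)$ is jointly continuous in $\alpha$ and $p$, the map $F$ is continuous. The space $F(\alpha)$ is $M$ with $C_{ij}$ folded exactly when $t_{ij}=0$, that is, when row $j$ of $\alpha_i$ has no zero.

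If every $\alpha_i$ is in $S_3^*$, then each $B_i$ contains only finitely many folded boxes. The homeomorphisms found above, together with the identity elsewhere, give a bijection $M\to F(\alpha)$. It is continuous because the $B_i$ shrink to a point, and so it is a homeomorphism.

Suppose instead that infinitely many $C_{ij}$ are folded for some $i$. In each of them the segment $\{|x|\le1,\ s=3,\ y=0,\ z=0\}$ becomes a loop $\gamma_j$. These loops converge to a point, of which $w_\alpha(O)$ is a neighborhood, where $O=B_i\cap\{s\ge5/2\}$. The set $E_{ij}\cap O$ consists of two disjoint legs. Choose $\lambda:O\to[0,1]$ equal to $1$ on one leg, and to $0$ on the other leg and outside $C_{ij}$. Modulo $1$, the function $\lambda$ is constant on the fibers of $w_\alpha$. So it induces a map $w_\alpha(O)\to\mathbb R/\ZZ$, which has degree $\pm1$ on $\gamma_j$. Thus no $\gamma_j$ contracts in $w_\alpha(O)$, and $F(\alpha)$ is not an ANR.

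Finally let $M$ be a $Q$--manifold. Take the map $F$ just built for $[0,1]^3$, and use $F(\alpha)\times M$. This works because $[0,1]^3\times M$ is homeomorphic to $M$ \cite{Cha}, while a factor of an ANR is an ANR.
\end{proof}

The assertions about $H(M)$ in Theorem~\ref{main1}, and parts 1) and 2) of Theorem~\ref{main3}, are now proved. The upper bounds are Corollary~\ref{closed}, Propositions~\ref{surf} and~\ref{upper4} and, for the arc, Example~(A). The lower bounds are Lemma~\ref{finger} and Proposition~\ref{fold}. The next result completes Theorem~\ref{main3}.

\begin{proposition}
The set $\mathcal M$ of all closed manifolds in $K(Q)$ is $D_2(\Sigma_3)$--complete.
\end{proposition}

\begin{proof}
Let $\Delta_n$ be the set of compacta of dimension at most $n$. It is $\Pi_2$, since having a finite open cover of mesh less than $\varepsilon$ and order at most $n+1$ is an open condition. By Corollary~\ref{closed} each $\mathcal M\cap\Delta_n$ is $\Pi_3$. So
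\[\mathcal M=\bigcup_n\Delta_n\ \cap\ \bigcap_n\big((K(Q)\setminus\Delta_n)\cup(\mathcal M\cap\Delta_n)\big)\]
is $D_2(\Sigma_3)$.

Assign distinct factorials $r(j,l)$ to the pairs $(j,l)$. Let $G(\alpha)$ be the set of sequences $(z_0,z_1,\dots)$ of unit complex numbers such that $z_j=z_0^{r(j,l)}$ whenever row $j$ of $\alpha$ has its first zero at $l$. This is a torus, and it is finite dimensional exactly when $\alpha\in S_3^*$.

To see that $G$ is continuous, fix $J$ and project to the coordinates $z_0,\dots,z_J$. If $\alpha'$ is near $\alpha$, then it imposes the same equations on these coordinates, and at most $J$ new ones. The new exponents $r_1<r_2<\cdots$ have $r_1$ and all ratios $r_{i+1}/r_i$ as large as we please. Given a point satisfying the old equations, move $z_0$ successively, by at most $\pi/r_i$, to satisfy the $i$th new equation. The total movement is at most $J\pi/r_1$, and later moves change $z_0^{r_i}$ by at most $J\pi r_i/r_{i+1}$. So a nearby point satisfies all the equations, as required.

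Let $F$ be given by Lemma~\ref{finger} for the circle. Then $G(\alpha)\times F(\beta)$ is a closed manifold if $(\alpha,\beta)\in S_3^*\times P_3$. Otherwise it is infinite dimensional or not locally connected.
\end{proof}

\subsection{Presentations}\label{pres}

Here we prove Theorem~\ref{main2}. The closest earlier result known to us is Melnikov's jump inversion \cite{Mel} for the Pontryagin duals of certain torsion--free abelian groups. In \cite{HH} the distances in a presentation are coded by Cauchy sequences. This makes no difference, since decoding is continuous and our reductions produce such codes.

Give $Q$ the metric $\sum_{i\ge1}2^{-i}|x_i-y_i|$, whose balls are convex, and write $d_H$ for Hausdorff distance. A point of $Q$ or $\ell^2$ is {\it rational} if its coordinates are rational and almost all zero.

\begin{proposition}\label{jump}
There is an algorithm which reads a sequence $(X_s)$ of finite sets of rational points of $Q$, converging to some $X\in K(Q)$, and lists an infinite set of rational points of $\ell^2$. The closure of this set is either homeomorphic to $X$ or not compact. If $X$ has no isolated points, then it is homeomorphic to $X$.
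\end{proposition}

The proof is a finite injury argument. A point listed after a wrong guess cannot be withdrawn, so a small piece of $X$ must later be stretched to reach it. We arrange that the guess to be made next does not depend on how many such points there are.

Call a map $Q\to\ell^2$ {\it simple} if it is given by finitely many rational polynomials in finitely many coordinates. Simple maps $Q\to Q$ are defined likewise, with values truncated to $[0,1]$. In both cases the simple maps are dense.

A {\it target} is a tuple $T=(e,Y,\varepsilon,\delta)$, where $e:Q\to\ell^2$ is simple, $Y$ is a nonempty finite set of rational points of $\ell^2$, and $\varepsilon,\delta$ are positive rationals. Let $B(T)$ be the open $\varepsilon$--neighborhood of $Y$.

A {\it plan} for $T$ consists of a simple $g:Q\to Q$, a nonempty finite set $F$ of rational points of $Q$, and a positive rational $\delta'<\delta/2$. Writing $h=eg$, and $N$ for the closed $\delta'$--neighborhood of $F$, we require:
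\begin{itemize}
\item[(P1)] $d(g,\id)<2\delta$;
\item[(P2)] $h(N)\subseteq B(T)$, and each point of $Y$ is at distance less than $\varepsilon$ from $h(F)$;
\item[(P3)] $\|h(x)-h(x')\|<\varepsilon$ whenever $d(x,x')\le2\delta'$.
\end{itemize}
The plan is {\it correct} if $d_H(F,X)<\delta'$.

Let $Y^*\subseteq B(T)$ be a nonempty finite set of rational points. A {\it response} to the plan and $Y^*$ is a target $T'=(e',Y',\varepsilon',\delta')$, with the same $\delta'$ and with $\varepsilon'<\varepsilon/2$, such that:
\begin{itemize}
\item[(R1)] $\|e'-h\|<2\varepsilon$;
\item[(R2)] $Y^*\subseteq Y'$, $d_H(e'(N),Y')<\varepsilon'$, and each point of $Y'$ is at distance less than $\varepsilon-\varepsilon'$ from $Y$;
\item[(R3)] $\|e'(x)-e'(x')\|>12\varepsilon'$ whenever $d(x,x')\ge\delta'$.
\end{itemize}
Note that $Y^*\subseteq B(T')\subseteq B(T)$. The requirements on plans and responses do not mention $X$. Apart from decidable conditions, they are strict inequalities over effectively compact sets. So plans and responses can be computably enumerated.

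\begin{lemma}\label{resp} \
\begin{itemize}
\item[1)] Every plan and every $Y^*$ have a response.
\item[2)] If $X$ has no isolated points, then every response to a correct plan itself has a correct plan.
\end{itemize}
\end{lemma}

\begin{proof}
1) Each $y\in Y^*$ lies in an open $\varepsilon$--ball $O_y$ centered in $Y$. By (P2) the open set $h^{-1}(O_y)$ meets $F$, so we can pick distinct points $x_y\in N\cap h^{-1}(O_y)$. On small disjoint neighborhoods of these points, move $h$ linearly towards $y$ inside $O_y$. We obtain $h_1$ with $h_1(x_y)=y$, $\|h_1-h\|<2\varepsilon$ and $h_1(N)\subseteq B(T)$.

The map $h_1$ uses only finitely many coordinates of $\ell^2$. In the later coordinates add a very small multiple of $r(x)(1,x_1/2,x_2/4,\dots)$, where $r(x)$ is the distance from $x$ to the set of points $x_y$. The result $h_2$ is injective and has the same three properties. Choose $\varepsilon'<\varepsilon/2$ so small that $h_2$ satisfies (R3) and $h_2(N)$ lies within $\varepsilon-2\varepsilon'$ of $Y$. Choose $Y'\supseteq Y^*$ with $d_H(h_2(N),Y')<\varepsilon'$, and then a simple $e'$ close enough to $h_2$.

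2) By (R2) there is a finite set $Z$ in the open $\delta'$--neighborhood of $F$ such that each point of $Y'$ is at distance less than $\varepsilon'$ from $e'(Z)$. Each $z\in Z$ lies in an open $\delta'$--ball centered in $F$. By correctness this ball meets $X$, and so contains infinitely many points of $X$. Pick distinct such points $x_z$. Modify the identity of $Q$ near each $x_z$, inside its ball, so as to send $x_z$ to $z$.

The resulting map $g_1$ satisfies $d(g_1,\id)<2\delta'$ and $Z\subseteq g_1(X)\subseteq N$. Hence $d_H(e'g_1(X),Y')<\varepsilon'$. Both inequalities hold also for a simple $g'$ near $g_1$. Then $g'$, a sufficiently small $\delta''$, and any $F'$ with $d_H(F',X)<\delta''$ form a correct plan for $T'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{jump}]
A {\it guess} for a target is a plan $(g,F,\delta')$ together with an integer $w\ge1$. It is {\it refuted} at stage $s$ if $d_H(F,X_t)>\delta'-1/w$ for some $t$ with $w\le t\le s$. A plan is correct if and only if it is part of a guess which is never refuted. For each target fix a computable enumeration of its guesses, depending on the target alone.

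We maintain a finite list $T_0,G_1,T_1,\dots,G_m,T_m$, in which $G_{i+1}$ is a guess for $T_i=(e_i,Y_i,\varepsilon_i,\delta_i)$ and $T_{i+1}$ is a response to its plan. Start with $T_0=(0,\{0\},1,1)$, which clearly has a correct plan, and output the point $0$. At stage $s$ do the following.
\begin{itemize}
\item[(1)] Delete the first refuted guess, if any, and everything after it. Let $T_m$ now be the last target.
\item[(2)] Output a {\it marker} $y+(\varepsilon_m/2)b$, where $y$ is the first point of $Y_m$, and $b$ is a standard basis vector orthogonal to all earlier outputs.
\item[(3)] Run the enumeration of guesses for $T_m$ for $s$ steps. If an unrefuted one appears, append the first such. Then append a response $T_{m+1}$ to its plan and the set $Y^*$ of all outputs so far, and output the points of $Y_{m+1}$.
\end{itemize}
At all times the outputs lie in $B(T_m)\subseteq\dots\subseteq B(T_0)$. So Lemma~\ref{resp} supplies the response needed in (3). Each marker is new, so the output is infinite. Call an entry of the list {\it permanent} if it is never deleted.

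\medskip
{\bf Case 1:} there is a last permanent target $T_m$. Then infinitely many markers are made from $T_m$. Their mutual distances are $\varepsilon_m/\sqrt2$, so the closure of the output is not compact.

This case cannot occur if $X$ has no isolated points. Indeed, a permanent guess has a correct plan. So by Lemma~\ref{resp} some guess for $T_m$ is never refuted. Only finitely many guesses precede it, and a refuted guess stays refuted. Hence a permanent guess for $T_m$ is eventually appended, together with a permanent $T_{m+1}$.

\medskip
{\bf Case 2:} there are permanent $T_m$ and $G_m$ for all $m$. Their plans are correct. Let $g_m$ be the map in $G_m$, and put $h_m=e_mg_{m+1}$. By (R1), (P1) and (P3),
\[\|h_{m+1}-h_m\|\le\|e_{m+1}g_{m+2}-h_mg_{m+2}\|+\|h_mg_{m+2}-h_m\|<3\varepsilon_m.\]
So the $h_m$ converge to a map $h$ with $\|h-h_m\|\le6\varepsilon_m$. If $m\ge1$ and $d(x,x')\ge5\delta_m$, then (P1) and (R3) give $\|h_m(x)-h_m(x')\|>12\varepsilon_m$. Hence $h$ is injective.

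By correctness, (P2) and (P3), we have $d_H(h_m(X),Y_m)\le2\varepsilon_m$. The sets $Y_m$ increase, and their union is the whole output. So the closure of the output is $h(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}, parts 1) and 2)]
A presentation $d$ of $X$ gives an embedding $e_d(x)=(\min(1,d(x,i)))_{i}$ of $X$ in $Q$.

1) Under the hypothesis of (J1), the oracle $A'$ computes finite sets $F_r$ of rational points with $d_H(F_r,e_d(X))<2^{-r}$. By the limit lemma, $A$ computes finite sets $F_{r,s}$ with $F_{r,s}=F_r$ for all large $s$. Let $X_s=F_{r,s}$, where $r\le s$ is greatest such that $d_H(F_{i,s},F_{i+1,s})\le2^{1-i}$ for all $i<r$. Then $X_s\to e_d(X)$. Proposition~\ref{jump} now gives an $A$--computable presentation of $X$.

2) We have $\xi\ge2$, because the closure of $H(X)$ contains singletons. The totally bounded metrics form a $\Pi_3$ set. On this set, $d\mapsto\overline{e_d(\NA)}$ is the pointwise limit of the continuous maps $d\mapsto e_d(\{1,\dots,s\})$. So it pulls $\Pi_\xi$ sets back to $\Pi_{1+\xi}$ sets, and $P(X)$ is $\Pi_{1+\xi}$.

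Conversely, let $B\subseteq2^{\NA}$ be $\Pi_{1+\xi}$. It is built from countably many $F_\sigma$ sets. List the closed sets making these up, and let $\chi(p)\in2^{\NA}$ record which of them contain $p$. Each of the $F_\sigma$ sets is the preimage under $\chi$ of an open set. Hence $B=\chi^{-1}(B')$ for some $\Pi_\xi$ set $B'$. Also $\chi$ is a pointwise limit of continuous maps $\chi_s:2^{\NA}\to2^{\NA}$.

Let $f$ be a continuous reduction of $B'$ to $H(X)$. Choose finite sets $X_s(p)$ of rational points, within $1/s$ of $f(\chi_s(p))$ and locally constant in $p$. They converge to $f(\chi(p))$. Proposition~\ref{jump} turns this sequence into a metric on $\NA$ which depends continuously on $p$. If $p\in B$, then it is a presentation of $X$. If $p\notin B$, then its completion is not compact, or is homeomorphic to $f(\chi(p))\notin H(X)$. So $P(X)$ is $\Pi_{1+\xi}$--hard.
\end{proof}

It remains to give the counterexamples. That for (J1) is assembled from known results. Feiner \cite{Fei} constructed a $0'$--computable Boolean algebra with no computable copy. Its Stone space has a $0'$--computable presentation with $0'$--computable nets. The space is uncountable, since a $0'$--computable superatomic algebra has computable rank, and so has a computable copy. But a Stone space has a computable presentation only if its algebra has a computable copy \cite{HMN}. So (J1) fails.

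For (J2), let $Z$ be a zero--dimensional compact metrizable space whose isolated points are dense and whose other points form a Cantor set. This determines $Z$ up to homeomorphism \cite{Pel}.

\begin{proposition}
The set $H(Z)$ is $\Pi_4$--complete, and $P(Z)$ is $\Pi_4$.
\end{proposition}

\begin{proof}
In both settings, compactness and zero--dimensionality are together at most $\Pi_3$. In both, it is an open condition that a given basic open ball contain at least $r$ points of the space. So containing exactly one point is $\Sigma_2$, and containing infinitely many is $\Pi_2$. Hence density of the isolated points is $\Pi_3$. The derived set is perfect if and only if, whenever a basic ball is infinite, the ball of twice the radius contains two infinite basic balls at positive distance from each other. Here inclusion and distance are read off from the centers and radii. This condition is $\Pi_4$, which proves both upper bounds.

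For $\beta\in2^{\NA}$ let $W(\beta)$ consist of those $z\in\{0,\frac12,1\}^{\NA}$ whose support is an initial segment of $\beta^{-1}(1)$. The map $W$ is continuous. The set $W(\beta)$ is homeomorphic to $Z$ if $\beta$ has infinitely many ones, and is finite otherwise.

Take disjoint copies $Q_{ij}$ of $Q$ in $Q$, and distinct points $p,p_1,p_2,\dots$ outside them. Arrange that $Q_{ij}\to p_i$ as $j\to\infty$, and that $\bigcup_jQ_{ij}\to p$ as $i\to\infty$. Given $\alpha=(\alpha_i)_i$, place $W(\beta_{ij})$ in $Q_{ij}$, where $\beta_{ij}(l)=\max_{j'\le j}\alpha_i(j',l)$, and add the points $p$ and $p_i$.

The resulting compactum depends continuously on $\alpha$, is zero--dimensional, and has a dense set of isolated points. Its derived set is perfect exactly when no $p_i$ is isolated in it, that is, when no $\alpha_i$ lies in $P_3$. This reduces a $\Pi_4$--complete set to $H(Z)$.
\end{proof}

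\section{Open Problems}

Theorems~\ref{main1}, \ref{main2} and~\ref{main3} leave the following questions.

\begin{problems} \
\begin{itemize}
\item Is $H(X)$ a $\Pi_4$ set for every finite polyhedron $X$? For which polyhedra is it $\Pi_3$?

The proof of Lemma~\ref{cert} works for any compact ANR. What is missing is a substitute for Proposition~\ref{domb}.

\item Which compacta with isolated points satisfy (J1) or (J2)?

The absence of isolated points was used only in part 2) of Lemma~\ref{resp}.

\item For which families $\CC$ of surfaces with boundary is $H(\CC)$ a $\Pi_3$ set?

Proposition~\ref{surf} covers finite families. Its proof uses the fact that the domain and range are homeomorphic, so it does not give certificates within a larger family.
\end{itemize}
\end{problems}

\end{document}
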